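\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{$C^m$ Semialgebraic Sections Over the Plane,\\ One Line at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We give a short, elementary proof of the theorem of Fefferman and Luli
\cite{FL} on semialgebraic solutions of linear problems in two variables.

A subset of $\R^n$ is \emph{semialgebraic} if it is a finite Boolean
combination of sets $\{P>0\}$ with $P$ a polynomial. A map is semialgebraic
if its graph is, and a family of sets $(X(z))_{z\in E}$ is semialgebraic if
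$\{(z,v):z\in E,\ v\in X(z)\}$ is. We fix integers $m\ge0$ and $D\ge1$. A map
is $C^m$ if its derivatives through order $m$ are continuous. They need not
be bounded, so this is the class called $C^m_{loc}$ in \cite{FL}.

The theorem grew out of two questions, due respectively to Bierstone--Milman
and to Fefferman--Koll\'ar; see \cite{BC} for their history.

\begin{problem}\label{p1}
If a semialgebraic function on $E\subset\R^n$ has a $C^m$ extension to $\R^n$,
can the extension be chosen semialgebraic?
\end{problem}

\begin{problem}\label{p2}
If a linear system $A(z)F(z)=f(z)$ with semialgebraic $A$ and $f$ has a $C^m$
solution $F$ on $\R^n$, can the solution be chosen semialgebraic?
\end{problem}

Both are covered by the following definitions from \cite{FL}. Let $\cP$ be
the space of polynomials of degree at most $m$ on $\R^n$, and let
$J_zF\in\cP^D$ be the Taylor polynomial of order $m$ at $z$ of an
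$\R^D$-valued map $F$. The product $S\odot_zP=J_z(SP)$ turns $\cP$ into a ring
and $\cP^D$ into a module over it. A \emph{bundle} over $E\subset\R^n$ is a
family $\cH=(H(z))_{z\in E}$ in which each $H(z)$ is a coset of a submodule
$I(z)\subset\cP^D$ for the product $\odot_z$. A \emph{section} of $\cH$ is a
$C^m$ map $F:\R^n\to\R^D$ with $J_zF\in H(z)$ for every $z\in E$. For
instance, Problem~\ref{p2} concerns the bundle $H(z)=\{P:A(z)P(z)=f(z)\}$.

\begin{theorem}[Fefferman--Luli]\label{thm}
Let $n=2$, and let $m\ge 0$ and $D\ge1$ be arbitrary. Every semialgebraic
bundle that admits a section admits a semialgebraic section.
\end{theorem}

Here is the plan of the proof. After a partition of unity, we have a section
$F$ with $J_0F=0$ and we work in the wedge $|y|<2|x|$. The condition of being
a section can be replaced by linear equations that involve no
$x$-derivatives. Along finitely many arcs these equations constrain the
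$y$-derivatives. Between the arcs they only require the value at $z$ to lie
in an affine subspace $V(z)\subset\R^D$. We solve them separately on each
vertical line, using two observations.

\begin{description}
\item[(A)] On a vertical segment joining consecutive arcs, take the Hermite
interpolation polynomial of $F$ at the two endpoints, and project its value
at each $z$ orthogonally onto $V(z)$. The result has the same endpoint jets
as $F$, and its $C^m$ norm is at most a constant times that of $F$.

\item[(B)] A semialgebraic function that is $C^m$ in $y$ is jointly $C^m$ off
finitely many vertical lines. If its $y$-derivatives decay at the vertex of
the wedge like those of a function with zero $m$-jet, then so do all its
derivatives.
\end{description}

By (A), each vertical line carries a solution of small norm that belongs to a
fixed semialgebraic family, parametrized by the coefficients of the
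polynomials. We choose these coefficients semialgebraically in $x$, with no
attention to continuity. By (B), the outcome is the section we want.

We turn to earlier work. Problem~\ref{p1} was solved for $m=1$ and all $n$ by
Aschenbrenner and Thamrongthanyalak \cite{AT}. Bierstone, Campesato and
Milman \cite{BCM} treat both problems for all $n$, with a loss of
derivatives. The only previous proof of Theorem~\ref{thm} known to us is that
of \cite{FL}. Recently Bierstone and Campesato \cite{BC} simplified its method
for bundles over one-dimensional sets in $\R^n$, and deduced the planar case
of Problem~\ref{p1}. Their theorems do not cover general bundles over the
plane, or the planar case of Problem~\ref{p2}, where one must also handle the
varying subspaces $V(z)$.

We owe several ideas to these two papers. From \cite{FL} come the passage to
wedges, the elimination of $x$-derivatives, their recovery by differentiating
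along curves, and the semialgebraic choice of a near-minimizer. That the
elimination needs no Glaeser refinement was shown in
\cite[Lemma 2.1 and Remarks 2.2]{BC}, and Section~\ref{sec:crit} is a version
of that argument. Lemma~\ref{lem:der} is a standard estimate, of the kind
used by Gromov \cite{G} and Kurdyka--Paw{\l}ucki \cite{KP}. Statements like
Lemma~\ref{lem:joint} are known in o-minimal geometry; see
\cite[Chapter 6]{vdD} and \cite{FoK}. Orthogonal projection onto fibers is
familiar from the study of continuous selections \cite{FK,AT}, and the
distance from a Taylor polynomial to the fibers plays a related role in the
one-variable work of Jiang and Luli \cite{JL}.

Our contribution is (A), together with the use of (B) to reduce the whole
problem to one variable. This removes the need for Glaeser refinements and
the solution of Whitney's problem \cite{F,FL14}, Parusi\'nski's gradient
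inequality, the {\L}ojasiewicz--Wachta growth estimate, Helly's theorem,
patching inside cusps, and the control of sections at infinity, all of which
enter \cite{FL}. We use no form of Whitney's extension theorem. Apart from
calculus, we rely only on the four textbook facts of Section~\ref{sec:not}.

\section{Notation and Preliminaries}\label{sec:not}

From now on $n=2$ and $z=(x,y)$. The letter $C$ stands for constants depending
only on $m$ and $D$. \emph{Smooth} means $C^\infty$. A function has
\emph{constant sign} if it is everywhere positive, everywhere negative, or
identically zero. For a function $g$ of one variable we put
$j_tg=(g(t),g'(t),\dots,g^{(m)}(t))$. When a bounded interval $(a,b)$ is
under discussion, $d(t)=\min(t-a,b-t)$. For finite $Z\subset\R$ we put
\[
\Gamma=\{(x,y):|y|<2|x|\},\qquad \Gamma_Z=\{(x,y)\in\Gamma:x\notin Z\}.
\]

The following facts can be found in \cite{BCR,vdD}.

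\begin{description}
\item[(S1)] (Tarski--Seidenberg.) A set defined from semialgebraic sets by a
first-order formula is semialgebraic. This applies to derivatives, closures,
finite suprema and infima, and orthogonal projections, all with parameters.
It also applies to the set of parameters for which a member of a
semialgebraic family of functions is $C^m$.

\item[(S2)] (Selection.) If $(X(t))_{t\in T}$ is a semialgebraic family of
nonempty sets, there is a semialgebraic map $\xi$ on $T$ with
$\xi(t)\in X(t)$ for all $t$.

\item[(S3)] (One variable.) A semialgebraic subset of $\R$ is a finite union
of points and intervals. A semialgebraic function on an open interval is
smooth off a finite set, and has a limit in $[-\infty,\infty]$ at each
endpoint.

\item[(S4)] (Cell decomposition.) Let finitely many semialgebraic sets and
real functions in the plane be given, the functions being extended by zero
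outside their domains. There are a finite set $Z\subset\R$ and, on each
component $T$ of $\R\setminus Z$, finitely many smooth semialgebraic
functions with disjoint graphs, with the following properties. Call these
graphs \emph{arcs}, and call the regions into which they cut $T\times\R$
\emph{bands}. Each arc or band lies in or is disjoint from each given set. On
each band the given functions are smooth, and their partial derivatives of
order at most $m+1$ have constant sign.
\end{description}

The sign condition in (S4) is obtained by decomposing once to get smoothness,
and then refining according to the signs of the derivatives.

We also record a consequence of the mean value theorem, applied along lines
parallel to the axes.

\begin{remark}\label{rem:flat}
Let $\Omega\subset\R^2$ be open, and let $X$ be a point or the $x$-axis.
Suppose that $g$ is $C^m$ on $\Omega\setminus X$, that $g=0$ on
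$\Omega\cap X$, and that $\partial^\alpha g$ tends to $0$ at each point of
$\Omega\cap X$ for $|\alpha|\le m$. Then $g$ is $C^m$ on $\Omega$, with zero
jet at the points of $\Omega\cap X$.
\end{remark}

\section{Tools}

\subsection{Derivatives of Constant Sign}

\begin{lemma}\label{lem:der}
Let $k\ge1$, and let $h$ be a smooth real function on a bounded interval
$(a,b)$ such that $h^{(k)}$ and $h^{(k+1)}$ have constant sign. Then
\[
|h^{(k)}(t)|\le (4k)^k\,d(t)^{-k}\sup|h|\qquad(a<t<b).
\]
\end{lemma}

\begin{proof}
The function $|h^{(k)}|$ is monotone, and after a reflection we may take it
to be nondecreasing. Put $\tau=d(t)/(2k)$. By the mean value theorem for
finite differences,
\[
\sum_{i=0}^k(-1)^{k-i}\binom ki h(t+i\tau)=\tau^kh^{(k)}(t')
\]
for some $t'\in[t,t+k\tau]$. Hence $\tau^k|h^{(k)}(t)|\le2^k\sup|h|$.
\end{proof}

\subsection{From Vertical Derivatives to All Derivatives}

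The next two lemmas make (B) precise.

\begin{lemma}\label{lem:joint}
Let $g$ be a semialgebraic function on an open set $\Omega\subset\R^2$, and
suppose that $g(x,\cdot)$ is $C^m$ for each $x$. Then $g$ is $C^m$ on the
complement in $\Omega$ of finitely many vertical lines.
\end{lemma}

\begin{proof}
Apply (S4) to $\Omega$ and $g$. Since $g$ is smooth on the bands, it suffices
to fix an arc $\{(x,\psi(x)):x\in T\}\subset\Omega$ and to show that $g$ is
$C^m$ near all but finitely many of its points. Restricting to $x\in T$ and
replacing $g(x,y)$ by $g(x,y+\psi(x))$, we may assume $\psi=0$. By (S3) we
may assume, after cutting $T$ at finitely many points, that the functions
$\partial_y^lg(x,0)$, $l\le m$, are smooth on $T$. Subtracting
$\sum_{l\le m}\partial_y^lg(x,0)\,y^l/l!$ from $g$, we arrange that
\begin{equation}\label{eq:pointwise}
\lim_{y\to0}\partial_y^lg(x,y)=\partial_y^lg(x,0)=0
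\qquad(x\in T,\ 0\le l\le m).
\end{equation}

Apply (S4) again, to the new $g$, its domain, and the $x$-axis. All but
finitely many $x_0\in T$ are interior to an interval $[a,b]\subset T$ such
that, for some $\varepsilon>0$, each of the rectangles
$[a,b]\times(0,\varepsilon)$ and $[a,b]\times(-\varepsilon,0)$ lies in a
single band inside the domain. For $0<|y|<\varepsilon$ and $l\le m$, the
function $\partial_y^lg(\cdot,y)$ is then monotone on $[a,b]$, so its
absolute value is largest at $a$ or at $b$. With Lemma~\ref{lem:der}, this
gives
\[
|\partial_x^k\partial_y^lg(x,y)|\le C\,d(x)^{-k}
\bigl(|\partial_y^lg(a,y)|+|\partial_y^lg(b,y)|\bigr)
\qquad(a<x<b,\ k+l\le m).
\]
By \eqref{eq:pointwise}, the right side tends to $0$ as $y\to0$, locally
uniformly in $x\in(a,b)$. By Remark~\ref{rem:flat}, $g$ is $C^m$ near
$(x_0,0)$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $g$ be a semialgebraic $C^m$ function on $\Gamma\cap\{|x|<\delta\}$.
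Suppose that $\partial_y^lg=o(|x|^{m-l})$ as $z\to0$ in $\Gamma$, for
$0\le l\le m$. Then $\partial_x^k\partial_y^lg=o(|x|^{m-k-l})$ as $z\to0$ in
$\Gamma$, for $k+l\le m$.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $u=\partial_x^k\partial_y^lg$, where
$q=m-k-l\ge1$. We know that $u=o(|x|^q)$ and $\partial_yu=o(|x|^{q-1})$, and
we must show that $\partial_xu=o(|x|^{q-1})$.

If this fails, then for some $\varepsilon>0$ the semialgebraic set where
$|\partial_xu|\ge\varepsilon|x|^{q-1}$ accumulates at the origin, say from
the side $x>0$. By (S2) and (S3), it contains the graph of a smooth
semialgebraic function $\gamma$ on some interval $(0,\delta')$. Put
$h(x)=u(x,\gamma(x))$. By (S3), both $\gamma'(x)$ and $h'(x)/x^{q-1}$ have
limits in $[-\infty,\infty]$ as $x\to0^+$. Since $|\gamma(x)|<2x$ and
$h(x)=o(x^q)$, l'H\^opital's rule shows that the first limit is finite and
the second is zero. Therefore
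\[
\partial_xu(x,\gamma(x))=h'(x)-\gamma'(x)\,\partial_yu(x,\gamma(x))
=o(x^{q-1}),
\]
which contradicts the choice of $\gamma$.
\end{proof}

\section{Preliminary Reductions}\label{sec:red}

Setting $H(z)=\cP^D$ for $z\notin E$, we may assume that $E=\R^2$. By a
\emph{section over} an open set $\Omega$ we mean a $C^m$ map
$G:\Omega\to\R^D$ with $J_zG\in H(z)$ for all $z\in\Omega$. In this section
we derive Theorem~\ref{thm} from the following statement.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $\cH$ be a semialgebraic bundle over $\R^2$ with a section $F$ such that
$J_0F=0$. Then there are a finite set $Z\subset\R$ and a semialgebraic
section $G$ over $\Gamma_Z$ such that
\begin{equation}\label{eq:flat}
\partial^\alpha G(z)=o(|z|^{m-|\alpha|})\quad\text{as }z\to0,
\qquad|\alpha|\le m.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm}, assuming Lemma~\ref{lem:main}]
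Let $F$ be a section. Sections $G_i$ over finitely many open sets can be
patched by a subordinate $C^m$ partition of unity $(\theta_i)$, because the
jet at $z$ of $\sum\theta_iG_i-F=\sum\theta_i(G_i-F)$ lies in the submodule
$I(z)$. We build our partitions from the semialgebraic $C^m$ function
$\rho(t)=\max(t,0)^{m+1}$.

Suppose first that $J_0F=0$. Take $G$ from Lemma~\ref{lem:main}. The same
lemma with $x$ and $y$ interchanged gives a section $G^*$ over the wedge
$\Gamma^*=\{|x|<2|y|\}$ with finitely many horizontal segments removed. The
segments removed from the two wedges all lie in some annulus $r\le|z|\le R$
with $r>0$. On $\R^2\setminus\{0\}$ put
\[
\theta=\frac{\rho(2x^2-y^2)}{\rho(2x^2-y^2)+\rho(2y^2-x^2)}.
\]
Then $\theta,1-\theta$ is a partition of unity subordinate to
$\Gamma,\Gamma^*$, and $\partial^\alpha\theta=O(|z|^{-|\alpha|})$ for
$|\alpha|\le m$ by homogeneity. So $\theta G+(1-\theta)G^*$ is a
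semialgebraic section over $\{0<|z|<r\}\cup\{|z|>R\}$, and it satisfies
\eqref{eq:flat}. By Remark~\ref{rem:flat} it extends across the origin as a
$C^m$ map with jet $0=J_0F\in H(0)$.

We can apply this with any point $w$ as origin, after subtracting the
polynomial $J_wF$ from $F$ and from all the fibers. Thus $\cH$ has a
semialgebraic section near each point of the plane, and a semialgebraic
section $G_0$ over some set $\{|z|>R\}$. Cover $\{|z|\le2R\}$ by finitely
many discs $\{|z-w_i|<r_i\}$, $i\ge1$, such that there is a semialgebraic
section $G_i$ over $\{|z-w_i|<2r_i\}$. Put $\rho_0=\rho(|z|^2-4R^2)$ and
$\rho_i=\rho(r_i^2-|z-w_i|^2)$. Then $\sum\rho_iG_i/\sum\rho_i$ is a
semialgebraic section over $\R^2$.
\end{proof}

\section{A Criterion for Sections}\label{sec:crit}

Following \cite[Lemma 5.1]{FL} and \cite[Lemma 2.1]{BC}, we now use the module
structure to get rid of $x$-derivatives.

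\begin{lemma}\label{lem:coeff}
Let $U$ be an open semialgebraic subset of $\R$ or $\R^2$, and let
$u_\alpha\in C^{|\alpha|}(U,\R^N)$ for $|\alpha|\le m$. Suppose that
$\Lambda S=\sum_\alpha\partial^\alpha(Su_\alpha)$ is semialgebraic for every
real polynomial $S$. Then every $u_\alpha$ is semialgebraic.
\end{lemma}

\begin{proof}
Choose $\beta$ of largest order with $u_\beta\not\equiv0$. For $w\in U$ let
$S_w(z)=(z-w)^\beta$. The only derivative of $S_w$ that is nonzero at $w$ is
$\partial^\beta S_w=\beta!$. Hence
\[
\beta!\,u_\beta(w)=(\Lambda S_w)(w)
=\sum_{\nu\le\beta}\binom\beta\nu(-w)^{\beta-\nu}(\Lambda z^\nu)(w),
\]
so $u_\beta$ is semialgebraic. Then $\partial^\beta(Su_\beta)$ is
semialgebraic for every $S$. We delete this term from $\Lambda$ and repeat.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $\cH$ be a semialgebraic bundle over $\R^2$ with a section $F$.
\begin{enumerate}
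\item[(a)] There are a dense open semialgebraic set $U\subset\R^2$ and a
semialgebraic family of affine subspaces $V(z)\subset\R^D$, $z\in U$, with
$F(z)\in V(z)$ and with the following property. If $G$ is $C^m$ near
$z_0\in U$ and $G(z)\in V(z)$ for all $z$ near $z_0$, then
$J_{z_0}G\in H(z_0)$.

\item[(b)] Let $\psi$ be a smooth semialgebraic function on an open interval
$T$. There are a cofinite subset $T'\subset T$ and a semialgebraic family of
affine subspaces $W(x)\subset(\R^D)^{m+1}$, $x\in T'$, with
$j_{\psi(x)}F(x,\cdot)\in W(x)$ and with the following property. If
$x_0\in T'$, if $G$ is $C^m$ near $z_0=(x_0,\psi(x_0))$, and if
$j_{\psi(x)}G(x,\cdot)\in W(x)$ for all $x$ near $x_0$, then
$J_{z_0}G\in H(z_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\cP^D$ with $\R^N$, and let $Q(z)$ be the orthogonal projection
whose kernel is $I(z)=H(z)-H(z)$. Define
\[
LG(z)=Q(z)J_zG=\sum_{|\alpha|\le m}A_\alpha(z)\,\partial^\alpha G(z).
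\]
The matrices $A_\alpha$ are semialgebraic, and $J_zG\in H(z)$ if and only if
$LG(z)=LF(z)$. Moreover,
\begin{equation}\label{eq:LSF}
L(SF)\text{ is semialgebraic for every real polynomial }S.
\end{equation}
Indeed, choose $P_z\in H(z)$ semialgebraically in $z$. Since $I(z)$ is a
submodule, it contains $J_z(S\cdot(F-P_z))$, and so
$L(SF)(z)=Q(z)J_z(SP_z)$.

In both parts we move the coefficients inside the derivatives, using this
form of Leibniz's rule:
\begin{equation}\label{eq:leibniz}
A\,\partial^\alpha u=\sum_{\beta\le\alpha}(-1)^{|\alpha-\beta|}
\binom\alpha\beta\,\partial^\beta\bigl((\partial^{\alpha-\beta}A)\,u\bigr).
\end{equation}

(a) By (S4), the $A_\alpha$ are smooth on a dense open semialgebraic set $U$.
By \eqref{eq:leibniz}, there are smooth semialgebraic matrices $B_\alpha$ on
$U$ such that $LG=\sum_{|\alpha|\le m}\partial^\alpha(B_\alpha G)$ for all
$C^m$ maps $G$. By \eqref{eq:LSF} and Lemma~\ref{lem:coeff}, each
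$u_\alpha=B_\alpha F$ is semialgebraic. Put
\[
V(z)=\{v\in\R^D:B_\alpha(z)v=u_\alpha(z)\text{ for all }\alpha\}.
\]
Then $F(z)\in V(z)$. If $G(z)\in V(z)$ near $z_0$, then
$LG=\sum\partial^\alpha u_\alpha=LF$ at $z_0$.

(b) By (S3), the $A_\alpha(x,\psi(x))$ are smooth on a cofinite set
$T'\subset T$. For a $C^m$ map $G$, write
$G_{[l]}(x)=\partial_y^lG(x,\psi(x))$; this is a $C^{m-l}$ function. The
chain rule, in the coordinates $(x,y-\psi(x))$, expresses each
$\partial^\alpha G(x,\psi(x))$ as a linear combination of the derivatives
$G_{[l]}^{(k)}(x)$ with $k+l\le|\alpha|$. The coefficients are polynomials in
the derivatives of $\psi$. So \eqref{eq:leibniz} gives smooth semialgebraic
matrices $B_{kl}$ on $T'$, independent of $G$, such that
\begin{equation}\label{eq:arc}
LG(x,\psi(x))=\sum_{k=0}^m\Bigl(\frac d{dx}\Bigr)^k\;
\sum_{l=0}^{m-k}B_{kl}(x)\,G_{[l]}(x).
\end{equation}
The function $u_k=\sum_{l\le m-k}B_{kl}F_{[l]}$ is $C^k$. If $S$ is a
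polynomial in $x$ alone, then $(SF)_{[l]}=SF_{[l]}$, and \eqref{eq:arc} gives
$L(SF)(x,\psi(x))=\sum_k(Su_k)^{(k)}(x)$. By \eqref{eq:LSF} and
Lemma~\ref{lem:coeff}, each $u_k$ is semialgebraic. Put
\[
W(x)=\Bigl\{(v_0,\dots,v_m):\sum_{l\le m-k}B_{kl}(x)v_l=u_k(x)
\text{ for all }k\Bigr\}.
\]
Then $j_{\psi(x)}F(x,\cdot)\in W(x)$. If $j_{\psi(x)}G(x,\cdot)\in W(x)$ near
$x_0$, then \eqref{eq:arc} gives $LG(z_0)=\sum_ku_k^{(k)}(x_0)=LF(z_0)$.
\end{proof}

\section{The Problem on a Segment}

The next lemma makes (A) precise. Nothing in it is assumed to be
semialgebraic.

\begin{lemma}\label{lem:segment}
Let $f\in C^m([a,b],\R^D)$ and $M=\max|f^{(m)}|$. For $a<y<b$, let $\pi_y$ be
the orthogonal projection of $\R^D$ onto an affine subspace containing
$f(y)$, and let the matrix $\Pi(y)$ be the linear part of $\pi_y$. Suppose
that the entries of $\Pi$ are smooth, and that their derivatives of order at
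most $m+1$ have constant sign.

Then there is a polynomial $p:\R\to\R^D$ of degree at most $2m+1$ such that
$g(y)=\pi_y(p(y))$ extends to a $C^m$ map on $[a,b]$, with
\[
j_ag=j_af,\qquad j_bg=j_bf,\qquad
|(g-f)^{(l)}|\le CM(b-a)^{m-l}\quad(0\le l\le m).
\]
\end{lemma}

\begin{proof}
Let $p$ be the unique polynomial of degree at most $2m+1$ with $j_ap=j_af$
and $j_bp=j_bf$. We claim that $|p^{(m)}|\le CM$ on $[a,b]$. The claim is
unaffected by an affine change of variable, and by subtracting a polynomial
of degree less than $m$ from both $f$ and $p$. So in proving it we may take
$[a,b]=[0,1]$ and $f^{(l)}(0)=0$ for $l<m$. Then $|f^{(l)}|\le M$ for all
$l\le m$, and the claim follows because $p$ is a fixed linear function of
$(j_0f,j_1f)$.

The error $e=p-f$ thus satisfies $|e^{(m)}|\le CM$ and $j_ae=j_be=0$.
Taylor's theorem at the nearer endpoint gives, for $0\le l\le m$,
\begin{equation}\label{eq:error}
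|e^{(l)}(y)|\le CM\,d(y)^{m-l},\qquad
e^{(l)}(y)=o(d(y)^{m-l})\ \text{ as }d(y)\to0.
\end{equation}
Since $\pi_y$ fixes $f(y)$, we have
\[
g(y)-f(y)=\pi_y(p(y))-\pi_y(f(y))=\Pi(y)\,e(y).
\]
The entries of the orthogonal projection $\Pi(y)$ are bounded by $1$, so
Lemma~\ref{lem:der} gives $|\Pi^{(k)}(y)|\le C\,d(y)^{-k}$ for $k\le m$. By
Leibniz's rule, \eqref{eq:error} holds with $g-f$ in place of $e$. The first
half of \eqref{eq:error} then gives the required bound. The second half shows
that $g-f$ extends to a $C^m$ map on $[a,b]$ with zero jets at $a$ and $b$.
\end{proof}

\section{Proof of the Main Lemma}

Let $\cH$ and $F$ be as in Lemma~\ref{lem:main}.

\medskip\noindent\emph{Step 1: Cutting the wedge.}
Take $U$ and $V(z)$ from Lemma~\ref{lem:crit}(a). Let $\pi_z$ be the
orthogonal projection onto $V(z)$, and let $\Pi(z)$ be its linear part. Both
depend semialgebraically on $z\in U$. Apply (S4) to the set $U$, the lines
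$y=\pm2x$, and the entries of $\Pi$, and include $0$ in the finite set $Z$.
Every band lies in $U$, because $U$ is dense. Over a component $T$ of
$\R\setminus Z$, the arcs in the closure of $\Gamma$ are the graphs of
functions
\[
-2|x|=\psi_0(x)<\psi_1(x)<\dots<\psi_s(x)=2|x|.
\]
Let $W_i(x)$ be the family given by Lemma~\ref{lem:crit}(b) for $\psi_i$.
Adding finitely many points to $Z$, we may assume that each $W_i$ is defined
on all of $T$. We carry out Steps 2 and 3 for each of the finitely many $T$.

\medskip\noindent\emph{Step 2: Solving on each line.}
For $x\in T$, put $Y_x=[-2|x|,2|x|]$, and give $C^m(Y_x,\R^D)$ the norm
\[
\|g\|_x=\max_{0\le l\le m}\ \max_{y\in Y_x}\ |x|^{l-m}\,|g^{(l)}(y)|.
\]
Since $J_0F=0$, Taylor's theorem gives $\|F(x,\cdot)\|_x\to0$ as $x\to0$.

Let $\Xi(x)$ be the set of tuples $p=(p_1,\dots,p_s)$ of polynomials
$\R\to\R^D$ of degree at most $2m+1$ for which the function defined by
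\begin{equation}\label{eq:band}
g_{x,p}(y)=\pi_{(x,y)}(p_i(y))
\qquad(\psi_{i-1}(x)<y<\psi_i(x),\ 1\le i\le s)
\end{equation}
extends to a $C^m$ map on $Y_x$, still called $g_{x,p}$, that satisfies
\begin{equation}\label{eq:nodes}
j_{\psi_i(x)}\,g_{x,p}\in W_i(x)\qquad(0\le i\le s).
\end{equation}
The tuple $p$ ranges over a finite-dimensional space, and the graph of the
extension is the closure of the graph of \eqref{eq:band}. So by (S1) the
family $\Xi(x)$ is semialgebraic, and so are the maps
$(x,p,y)\mapsto g_{x,p}(y)$ and $(x,p)\mapsto\|g_{x,p}\|_x$.

Fix $x\in T$, and apply Lemma~\ref{lem:segment} to $f=F(x,\cdot)$ on each
interval $[\psi_{i-1}(x),\psi_i(x)]$. Its hypotheses hold by Step 1, since
$F(z)\in V(z)$. We obtain polynomials $p_1,\dots,p_s$ for which each piece of
\eqref{eq:band} has the same endpoint jets as $f$. The pieces therefore join
to a $C^m$ map on $Y_x$, which satisfies \eqref{eq:nodes} because $f$ does.
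Thus $p\in\Xi(x)$. The intervals have length at most $4|x|$, and
$\max|f^{(m)}|\le\|f\|_x$, so the lemma also gives
$\|g_{x,p}-f\|_x\le C\|f\|_x$. Hence $\Xi(x)$ is nonempty, and
\begin{equation}\label{eq:mu}
\mu(x):=\inf_{p\in\Xi(x)}\|g_{x,p}\|_x\le C\,\|F(x,\cdot)\|_x.
\end{equation}

\medskip\noindent\emph{Step 3: Choosing semialgebraically.}
The function $\mu$ is semialgebraic by (S1). By (S2), there is a
semialgebraic choice of $p(x)\in\Xi(x)$, $x\in T$, with
$\|g_{x,p(x)}\|_x<\mu(x)+|x|$. Set
\[
G(x,y)=g_{x,p(x)}(y).
\]

\medskip\noindent\emph{Step 4: Checking that $G$ works.}
We have defined a semialgebraic map $G$ on $\Gamma_Z$ that is $C^m$ in $y$.
By Lemma~\ref{lem:joint}, applied to each component, $G$ is $C^m$ on
$\Gamma_Z$ once finitely many more points are added to $Z$. At points of
$\Gamma_Z$ in a band, $J_zG\in H(z)$ by \eqref{eq:band} and
Lemma~\ref{lem:crit}(a). At points of $\Gamma_Z$ on an arc, the same holds by
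\eqref{eq:nodes} and Lemma~\ref{lem:crit}(b). So $G$ is a section over
$\Gamma_Z$.

Finally, \eqref{eq:mu} shows that $\|G(x,\cdot)\|_x\to0$ as $x\to0$. In other
words, $\partial_y^lG=o(|x|^{m-l})$ as $z\to0$ in $\Gamma$, for $l\le m$.
Since $\Gamma_Z$ contains $\Gamma\cap\{|x|<\delta\}$ for small $\delta$,
Lemma~\ref{lem:decay} applies to the components of $G$ and yields
\eqref{eq:flat}. This proves Lemma~\ref{lem:main}, and with it
Theorem~\ref{thm}. \qed

\begin{remark}
The proof also gives Theorem~\ref{thm} with ``semialgebraic'' replaced by
``definable in a given o-minimal expansion of the real field''. Facts
(S1)--(S4) hold in that setting if ``smooth'' is read as $C^{2m+1}$; see
\cite[Chapters 3, 6 and 7]{vdD}. The only other change is that the matrices
$B_\alpha$ and $B_{kl}$ in Lemma~\ref{lem:crit} have fewer derivatives. They
are still of class $C^{|\alpha|}$ and $C^k$ respectively, which is all that
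the proof uses.
\end{remark}

\end{document}
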